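\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent{\bf #1.}}
\begin{document}
\title{CHAOS ON THE SUBSETS OF NATURAL NUMBERS:\\
THE EXACT PRICE OF A FLAT SPECTRUM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ``Reduction by Unity'' map on subsets of natural numbers is known to be
chaotic. We find exactly how much of this chaos survives when all exponential
sums of large length $N$ must be at most $\kappa\sqrt{N\log\log N}$: for
$0<\kappa\le1$ the supremum of the entropy is the binary entropy of
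$(1-\sqrt{1-\kappa^2})/2$. The same law holds for the derivative map on diluted
exponentials. For differentiation on all entire functions,
$e^r r^{-1/4}\sqrt{\log\log r}$ is the optimal growth for compact invariant
sets, and for square integrable invariant measures, of positive entropy.
\end{abstract}

Let $\Sigma$ be the set of all subsets of ${\bf N}=\{1,2,\dots\}$, with the
distance and the ``Reduction by Unity'' map
\[
\|\alpha-\beta\|=\sum_{n\in\alpha\triangle\beta}2^{-n},\qquad
\Omega\alpha=\{n\in{\bf N}:n+1\in\alpha\}.
\]
Azam \cite{Az} showed that $\Sigma$ is a Cantor set and that $\Omega$ is
conjugate to the tent map of slope 3 on the middle-thirds set, hence chaotic.
He observed that the derivative is then chaotic on the functions obtained by
deleting terms from the exponential series. We shall see that almost all the
entropy of this system lives on far thinner Cantor sets, and we shall determine
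how thin they can be.

Write $\alpha$ as a sequence of signs $x=x(\alpha)$, where for $n\ge0$ we put
$x_n=1$ if $n+1\in\alpha$ and $x_n=-1$ otherwise. Then $\Omega$ is the shift.
For a sequence $x$, an interval of integers $I$ and weights $w$, put
\[
S_I(x,\theta)=\sum_{n\in I}x_ne^{in\theta},\quad
S_I^*(x)=\sup_\theta|S_I(x,\theta)|,\quad
[w,x]=\sup_\theta\Big|\sum_n w_nx_ne^{in\theta}\Big|.
\]
A {\em window of width $t$} is a nonnegative unimodal sequence $w$ on $\Z$ with
\begin{equation}\label{win}
w_n\le C_*t^{-1/2}e^{-|n-c|/t}\quad\text{for some real }c.
\end{equation}
A {\em family of windows} consists of one window $w^t$ of each large width $t$,
vanishing for $n<0$, with $\|w^t\|_2\to1$. Given a family, let
\[
\kappa_t(x)=[w^t,x]/\sqrt{\log\log t}.
\]
The first example is $w^t=t^{-1/2}1_{[0,t)}$, for which
$\kappa_N(x)=S^*_{[0,N)}(x)/\sqrt{N\log\log N}$. The second, formed from
Poisson weights, measures the growth of entire functions and appears at the end
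of the paper. The constant $C_*$ is fixed large enough to admit both.

The evaporation model of \cite{Az} gives these quantities a physical meaning.
There is one box with $n$ particles for each $n\in\alpha$, and every box loses
one particle per unit time. Let a detector click whenever a box runs empty. Its
record is $x(\alpha)$, and $|S_I(x,\theta)|^2/|I|$ is the power spectrum seen
during the time interval $I$. We ask how low the peaks of this spectrum can be
kept, during all long intervals at once, if the clicks are to remain
unpredictable.

Here is the answer. All logarithms are natural,
$H(p)=-p\log p-(1-p)\log(1-p)$, and
\[
\mathcal E(\kappa)=H\Big(\frac{1-\sqrt{1-\kappa^2}}2\Big),\qquad0\le\kappa\le1.
\]

\head{Theorem 1} {\it Let $0\le\kappa\le1$.

(a) If $\mu$ is an $\Omega$-invariant probability measure and, for one family
of windows, $\limsup_t\kappa_t(x(\alpha))\le\kappa$ almost everywhere, then the
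entropy of $\mu$ is at most $\mathcal E(\kappa)$.

(b) If $0<h<\mathcal E(\kappa)$, there is a Cantor set
$\Sigma'=\Omega\Sigma'\subset\Sigma$ on which $\Omega$ is sensitive,
topologically transitive and of topological entropy greater than $h$, such that
for every family of windows
$\sup_{\alpha\in\Sigma'}\kappa_t(x(\alpha))\le\kappa$ for all large $t$.}
\medskip

Since $\Sigma'$ is invariant, (b) bounds the sums over all long intervals,
wherever they lie. By the variational principle, $\mathcal E(\kappa)$ is the
exact supremum of the topological entropies of such sets. In particular, sums of
size $o(\sqrt{N\log\log N})$ force zero entropy, while the bound
$\sqrt{N\log\log N}$ permits entropy arbitrarily near the full value $\log2$.
If we may attach signs to the elements of a set, no set has to be discarded.
Put $\psi(N)=\sqrt{N\log\log(N+15)}$.

\head{Theorem 2} {\it There is an absolute constant $C_0$ such that every subset
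of $\Z$ is the support of a sequence $x\in\{0,\pm1\}^{\Z}$ with
$S_I^*(x)\le C_0\psi(|I|)$ for all intervals $I$. This fails if $\psi$ is
replaced by any function that is $o(\psi)$.}
\medskip

Chaos in \cite{Az} means sensitivity, transitivity and density of periodic
orbits. A periodic set has exponential sums of order $N$, so the last property
cannot survive here. We use entropy to measure chaos; when positive it implies
chaos in the sense of Li and Yorke \cite{BGKM}. The classical examples lie on the
two sides of our threshold. The Rudin--Shapiro sequence $\mathbf r$ satisfies
$S^*_I(\mathbf r)=O(\sqrt{|I|})$ \cite{Ru} and generates a system of zero
entropy, while independent signs give sums of order $\sqrt{N\log N}$ \cite{SZ}.
At a single length, Spencer \cite{Sp} found exponentially many words with sums
$O(\sqrt N)$; Theorem 1(a) forbids this for all intervals at once. At almost
every fixed frequency, central limit theorems are known under regularity or
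completely positive entropy \cite{PW,Bj}, and a law of the iterated logarithm
under a quantitative dependence condition \cite{CMP}. Part (a) assumes no such
condition. The earlier results on entire functions are recalled with the
corollaries.

We use the standard facts about entropy and invariant measures \cite{Wa}, and
the following five inequalities. Here $\gamma$ is standard Gaussian measure.
Throughout, $\KL$ is relative entropy, $H(Y)$ is the Shannon entropy of a
discrete variable, and $C$ is a constant that may change from line to line.

(T1) $\gamma(\bigcap K_c)\ge\prod\gamma(K_c)$ for finitely many closed convex
sets symmetric about the origin \cite{Ro}.

(T2) Marginals of log-concave functions are log-concave \cite{Pr}.

(T3) $\int f^2\log f^2\,d\gamma\le2\int|\nabla f|^2d\gamma$ for locally
Lipschitz $f$ with $\int f^2d\gamma=1$ \cite{Gr}.

(T4) A sum of independent centred real variables, of total variance $s^2$ and
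each bounded by $as$, exceeds $\tau s$ with probability at least
$e^{-(1+o(1))\tau^2/2}$, uniformly as $\tau\to\infty$ and $a\tau\to0$
(Kolmogorov; see \cite[Theorem 5.2.2]{St}).

(T5) The maximum modulus of a scalar or vector polynomial of degree less than
$N$ over $RN$ equally spaced points of the unit circle is at least $1-\pi/R$
times its maximum over the circle (Bernstein).

\medskip
We begin the construction with a lemma on convex sets. Removing variables one
at a time and keeping only the large fibres goes back to Banaszczyk \cite{Ba}.
That convexity in the level lets a suitable invariant pass through this step
without loss is the idea of Guo, Fang and Lu \cite{GFL}, in their proof of the
Koml\'os conjecture. See also \cite{KLo}, and \cite{Er} for counting balanced
signings. We use a different invariant, which retains typical Gaussian behaviour
in every group of coordinates. This is what will give the exact constant.

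\head{Lemma 1} {\it Split the coordinates of $\R^d$ into $m$ groups, and let
$\nabla_j$ be the gradient in group $j$. Let $F_c:\R^d\to[0,\infty)$ be finitely
many even convex functions with $\gamma(F_c\le1)\ge1/2$. Suppose that
\begin{equation}\label{cost}
\sum_c e_{cj}\le\frac1{4000}\ \text{ for every }j,\qquad\text{where }\
e_{cj}=\int_{1<F_c<2}|\nabla_jF_c|^2d\gamma.
\end{equation}
Put $K=\{F_c\le2\text{ for all }c\}$.

(i) If $E_j$ is a Borel set of Gaussian measure at least $0.9$ in the space of
group $j$, then $\gamma(K\cap\prod_jE_j)\ge4^{-m}$.

(ii) If the groups are single coordinates, $K$ contains a point of
$\{\pm2/5\}^d$.}

\head{Proof} A {\em schedule} is a sequence of groups $j_1,\dots,j_T$, with
$T\ge0$. Its chain starts at a standard Gaussian vector, and at step $s$ it
replaces group $j_s$ by a fresh Gaussian sample. Put $\eta=1/1000$. Call a
closed convex set {\em stable} if there is a finite $C_1$ such that, for every
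schedule, all $T+1$ states lie in the set with probability at least
$e^{-C_1-\eta T}$.

First, $K$ is stable. Fix $c$, let $f=\min(1,(2-F_c)_+)$, and let $\rho$ be the
probability measure proportional to $f^2\gamma$. Note that
$\int f^2d\gamma\ge1/2$. Run a second chain which starts from $\rho$ and
resamples each scheduled group from its conditional law under $\rho$. Each of
its states has law $\rho$, so it stays in $\{F_c\le2\}$. By the chain rule, and
(T3) in the resampled group, its relative entropy with respect to the first
chain is at most $\log2+4\sum_se_{cj_s}$. Hence the first chain stays in
$\{F_c\le2\}$ with probability at least $\frac12\exp(-4\sum_se_{cj_s})$. These
events are symmetric convex sets in the space of all the Gaussian samples, so
(T1) and (\ref{cost}) give stability.

Next let $K$ be any stable set. Write its points as $(x,u)$, where $u$ is the
last group, and let $K_x$ be the fibre over $x$. The function
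$U(x)=-\log\gamma(K_x)$ is lower semicontinuous, and convex by (T2). We claim
that
\[
K'=\{x:U(x)\le\ell\},\qquad\ell=\log(1/0.35)>1.049,
\]
is stable. Fix a schedule in the other groups, with states $x_0,\dots,x_T$, and
put
\[
\Gamma(a)=-\log\PP\big(U(x_s)\le a_s\text{ for all }s\big),\qquad a\in\R^{T+1}.
\]
This function is convex by (T2), lower semicontinuous and nonincreasing in each
variable. It is finite somewhere because $K$ is stable. So for every real
$A<\Gamma(\ell,\dots,\ell)$ there are $b_s\ge0$ with
$\Gamma(a)\ge A-\sum_sb_s(a_s-\ell)$ for all $a$.

Put $b=\sum b_s$, $\beta=1/20$ and $q=\lfloor b/\beta\rfloor+1$. Cut $[0,b]$
into consecutive intervals of lengths $b_0,\dots,b_T$, and also into $q$
consecutive intervals of length at most $\beta$. Reading from left to right
gives a lattice path from $(0,1)$ to $(T,q)$, each step raising one index by
one, which contains every pair $(s,l)$ whose intervals overlap in positive
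length. Write $s\sim l$ for the pairs on this path. The path defines a schedule
of length $T+q-1$ for $K$: follow the given schedule when $s$ rises, and
resample $u$ when $l$ rises.

Let $\xi_1,\dots,\xi_q$ be independent standard exponential variables. Given the
$x_s$, the new chain stays in $K$ with probability at most
$\prod_l\exp(-\max_{s\sim l}U(x_s))$. This is the probability that
$U(x_s)\le a_s:=\min_{l\sim s}\xi_l$ for all $s$. Moreover
$\sum b_sa_s\le\beta\sum\xi_l$. Therefore
\[
e^{-C_1-\eta(T+q-1)}\le\E e^{-\Gamma(a)}\le e^{-A-b\ell}(1-\beta)^{-q}.
\]
Since $q-1\le b/\beta$ and $(\eta-\log(1-\beta))/\beta<1.046<\ell$, we get
$A\le C_1+1+\eta T$. This proves the claim.

Iteration gives stable sets $K_m=K,K_{m-1},\dots,K_0$ in the first
$m,m-1,\dots,0$ groups. The set $K_0\subset\R^0$ is nonempty, and over every
point of $K_{j-1}$ the fibre of $K_j$ has measure at least $0.35$. Such a fibre
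meets $E_j$ in measure at least $1/4$, which gives (i). In one dimension it is
an interval, and it contains $2/5$ or $-2/5$, because each of the three
intervals left by these points has measure below $0.35$. This gives (ii).
$\square$

\medskip
An interval of {\em level $k$} is one of the form $[j2^k,(j+1)2^k)$ with
$j\in\Z$. Sequences defined on a subset of $\Z$ are extended by zero. The next
lemma uses the digit-by-digit rounding of \cite{LSV}.

\head{Lemma 2} {\it Let $b\ge0$ be an integer, $\rho\ge1/(b+1)$, and let
$A\subset\Z$ be finite. Let $y\in[-1,1]^A$ satisfy
$\sum_{n\in A\cap J}(1-|y_n|)\le\rho2^b$ for every $J$ of level $b$. Then there
is $x\in\{\pm1\}^A$ with
\[
S_I^*(x-y)\le C\sqrt{\rho2^k\log(k+2)}\quad\text{for every $I$ of level }k\ge b,
\]
which differs from $s=\operatorname{sign}y$ in at most $C\rho2^b$ places of each
$J$. Here $\operatorname{sign}0=1$ and $C$ is absolute.}

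\head{Proof} Suppose $A'\subset A$ has at most $\rho'2^b$ points in each $J$,
where $\rho'\ge\rho$. We first find signs $\xi$ on $A'$ with
\begin{equation}\label{sign}
S_I^*(\xi)\le C\sqrt{\rho'2^k\log(k+2)},\qquad
\Big|\sum_{n\in J}s_n\xi_n\Big|\le C2^{b/2}.
\end{equation}
Only finitely many of these inequalities are nontrivial. For them consider the
functions of $G\in\R^{A'}$
\[
\frac{|S_I(G,\theta)|}{500\sqrt{\rho'2^k\log(k+2)}},\qquad
\frac{|\sum_{n\in J}s_nG_n|}{500\cdot2^{b/2}},
\]
with $8\cdot2^k$ equally spaced values of $\theta$. By the Gaussian tail bound,
the first exceeds 1 with probability at most $(k+2)^{-2}$, and the second with
probability below $1/2$. At one coordinate the sum in (\ref{cost}) is at most
\[
\frac1{500^2}\Big(1+\frac8{\rho'\log2}\sum_{k\ge b}(k+2)^{-2}\Big)<\frac1{4000}.
\]
Lemma 1(ii) and (T5) give (\ref{sign}).

By approximation, moving $y_n$ slightly towards $s_n$, we may assume that all
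$y_n\in1+2^{-j}\Z$. For $l=j,j-1,\dots,0$ in turn, let $A'$ be the set of
coordinates whose current value is not in $1+2^{1-l}\Z$, and add $2^{-l}\xi$.
The values stay in $[-1,1]$ and end in $\{\pm1\}$. With $s$ held fixed, the
second bound in (\ref{sign}) keeps $\sum_{A\cap J}(1-s_ny_n)$ below
$\rho2^b+2C2^{b/2}\le C'\rho2^b$ throughout. This bounds the number of final
disagreements with $s$. Also, each $n\in A'$ contributes at least $2^{-l}$ to
that sum, so we may take $\rho'=C'2^l\rho$. The errors in the first bound then
add up to a convergent series in $2^{-l/2}$. $\square$

\medskip
Take $y=0$, $b=0$ and $\rho=1$. Every interval is a disjoint union of dyadic
intervals, at most two of each level. This proves the existence statement of
Theorem 2 for finite sets, and compactness gives it for all sets.

We turn to the exact constant. Fix $M\ge1$. A {\em frame} $P$ of level $k$ is a
row of $M$ consecutive intervals $I_1,\dots,I_M$ of level $k$. Put
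\[
V_{P,\theta}x=2^{-k/2}\big(S_{I_1}(x,\theta),\dots,S_{I_M}(x,\theta)\big)\in\C^M.
\]
The words below imitate the Rudin--Shapiro sequence with a proportion $p$ of its
signs reversed at random. They come from a Gaussian walk in the cube, in the
manner of Lovett and Meka \cite{LM}.

\head{Lemma 3} {\it Let $0<p<1/2$, $v=4p(1-p)$, $M\ge1$ and $\eps>0$. There is
$k_0$ such that, for all large powers of two $L$, at least $e^{(H(p)-\eps)L}$
words $x\in\{\pm1\}^{[0,L)}$ satisfy
\begin{equation}\label{frame}
|V_{P,\theta}x|\le(\sqrt v+\eps)\sqrt{\log k}
\end{equation}
for all $\theta$ and all frames $P$ of all levels $k\ge k_0$.}

\head{Proof} We choose in order a small $\delta$, a large integer $T$, a large
$k_0$ and a large $L$. Put $\sigma^2=1/(\delta T)$, and take $B=2^b$ with
$T^3\le B<2T^3$. The letter $J$ denotes an interval of level $b$ in $[0,L)$, and
$k_0\ge b$. Only the finitely many frames which meet $[0,L)$ and have
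$2^k\le L^2$ need attention, since for the others $|V_{P,\theta}x|\le1$.

Let $G^0,\dots,G^{T-1}$ be independent standard Gaussian vectors on $[0,L)$.
Define on this interval
\[
y^0=(1-2p)\mathbf r,\quad A_s=\{n:|y^s_n|<1-\delta\},\quad
\Delta_s=\sigma G^s1_{A_s},\quad y^{s+1}=y^s+\Delta_s.
\]
The sets $A_s$ decrease. Put $z^s=y^s-y^0$ and
$\tau^s_n=\sigma^2\#\{s'<s:n\in A_{s'}\}\le1/\delta$.

Let $\Theta_k$ consist of $\lceil\pi/\delta\rceil2^k$ equally spaced
frequencies. Let $\mathcal U$ be a finite set of unit vectors in $\C^M$ with
$\max_{u\in\mathcal U}\re\langle u,\zeta\rangle\ge(1-\delta)|\zeta|$ for all
$\zeta$. Put
\[
v_1=v+2\delta,\qquad a_k=\sqrt{(1+\delta)v_1\log k},\qquad\lambda_k=2a_k/v_1.
\]
For a frame $P$ of level $k$, with $e_n$ the coordinate vectors, define
\begin{align*}
q^s(u,\theta)&=\sum_n\tau^s_n\big(\re\langle u,V_{P,\theta}e_n\rangle\big)^2,\\
\Phi^s_P&=\frac1{|\mathcal U||\Theta_k|}\sum_{u\in\mathcal U,\,\theta\in\Theta_k}
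\exp\Big(\lambda_k\re\langle u,V_{P,\theta}z^s\rangle
-\tfrac12\lambda_k^2q^s(u,\theta)\Big).
\end{align*}
Then $\Phi_P^0=1$. Given the past, $\Phi^{s+1}_P$ is a convex function of $G^s$
with mean $\Phi^s_P$. Call $\theta\in\Theta_k$ {\em high} for $P$ at time $s$ if
$(1-\delta)|V_{P,\theta}z^s|>a_k$.

We call step $s$ {\em successful} if the following three conditions hold.

(1) $\sigma|G^s_n|\le\delta$ for all $n$.

(2) $\sum_{n\in J}\big((y_n^{s+1})^2-(y^s_n)^2\big)\ge
\sigma^2|A_s\cap J|-\delta B/T$ for every $J$.

(3) For every frame, each of these even convex functions of $G^s$ is at most 2:
\begin{equation}\label{three}
\frac{|V_{P,\theta}\Delta_s|}{\delta\sqrt{\log k}}\ \ (\theta\in\Theta_k),\qquad
\frac{|V_{P,\theta}\Delta_s|}{\sqrt{2M}}\ \ (\theta\text{ high}),\qquad
\frac{\Phi^{s+1}_P(G^s)+\Phi^{s+1}_P(-G^s)}{4\cdot8^s}.
\end{equation}
Since $(y_n^0)^2=1-v$, after $s$ successful steps we have
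\begin{equation}\label{inv}
|y^s_n|\le1,\qquad\sum_{n\in J}\tau^s_n\le(v+\delta)B,\qquad\Phi_P^s\le8^s.
\end{equation}

We show that, after any successful past, the next step succeeds with probability
at least $4^{-L/B}$. First we count the high frequencies. The identity
$2(\re\zeta)^2=|\zeta|^2+\re\zeta^2$ and (\ref{inv}) give
\[
2q^s(u,\theta)\le v+\delta+2^{-k}\max_j|S_{I_j}(\tau^s,2\theta)|.
\]
By Parseval's identity the mean of $|S_{I_j}(\tau^s,2\theta)|^2$ over $\Theta_k$
is at most $2^k/\delta^2$. So $2q^s\le v_1$ for all $u$, except for a proportion
$M\delta^{-4}2^{-k}$ of the frequencies. Every other high frequency contributes
to the sum defining $\Phi_P^s$ a term of size at least
$\exp(\lambda_ka_k-\lambda_k^2v_1/4)=k^{1+\delta}$. The proportion of high
frequencies is therefore at most
\begin{equation}\label{high}
M\delta^{-4}2^{-k}+|\mathcal U|8^Tk^{-1-\delta}.
\end{equation}

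Now apply Lemma 1 to the functions (\ref{three}), with the intervals $J$ as
groups. Each of the $2M$ real coordinates of $V_{P,\theta}\Delta_s$ has variance
at most $\sigma^2\le1$. For large $T$, a function of the first kind thus exceeds
1 with probability at most
\[
4M\exp\big(-\delta^2\log k/(4M\sigma^2)\big)\le4Mk^{-2}.
\]
The other two kinds exceed 1 with probability at most $1/2$, by Markov's
inequality. The partial derivatives of $|V_{P,\theta}\Delta_s|$ are bounded by
$2^{-k/2}$, and those of a function $F$ of the third kind by
$\lambda_k2^{-k/2}F$. All vanish at coordinates outside $P$. Each $J$ meets at
most $M$ frames of each level. By (\ref{high}), the sum in (\ref{cost}) is at
most
\[
C(p,M,\delta,T)\sum_{k\ge k_0}\big(k^{-2}+k^{-1-\delta}+2^{-k}\log k\big).
\]
This is below $1/4000$ for large $k_0$, independently of $L$.

Conditions (1) and (2) concern each $J$ separately. In one $J$, the first fails
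with probability at most $2Be^{-\delta^3T/2}$. The sum in the second has mean
$\sigma^2|A_s\cap J|$ and variance at most $6B$, so it fails with probability at
most $6/(\delta^2T)$. For large $T$ they define sets $E_J$ of measure at least
$0.9$, and Lemma 1(i) gives the asserted probability. All $T$ steps therefore
succeed with probability at least $4^{-TL/B}\ge e^{-\delta L}$.

Consider a successful walk. For $\theta\in\Theta_k$, look at the last time at
which $\theta$ is not high; time 0 is such a time. The next increment, if any,
is controlled by the first function in (\ref{three}), and all later ones by the
second. Hence
\[
|V_{P,\theta}z^T|\le\frac{a_k}{1-\delta}+2\delta\sqrt{\log k}+2T\sqrt{2M}.
\]
By (T5), after removing a unimodular factor from each component, this holds for
all $\theta$ with an extra factor $(1-\delta)^{-1}$. On $A_T$ we have
$\tau_n^T=1/\delta$, so $|A_T\cap J|\le2\delta B$ and
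$\sum_J(1-|y^T_n|)\le3\delta B$. Lemma 2 with $\rho=3\delta$ rounds $y^T$ to a
word $x$ with
\[
|V_{P,\theta}(x-y^T)|\le C\sqrt{M\delta\log(k+2)}.
\]
Finally $|V_{P,\theta}y^0|\le C\sqrt M$ by the Rudin--Shapiro bound. Adding the
three estimates gives (\ref{frame}) for small $\delta$ and large $k_0$.

It remains to count the words. For the unconditioned walk, the variables
$\mathbf r_n\operatorname{sign}y^T_n$ are independent and identically
distributed, and $\E\,\mathbf r_ny^T_n=1-2p$. If $n\in A_T$, then the Gaussian
variable $y_n^0+\sigma\sum_sG^s_n$, of variance $1/\delta$, lies in $(-1,1)$. So,
for large $T$,
\[
\E|\operatorname{sign}y_n^T-y_n^T|\le\PP(n\in A_T)+\delta+\sigma\E\max_s|G^s_n|
\le3\sqrt\delta.
\]
By Hoeffding's inequality, the proportion of places where
$\operatorname{sign}y^T\ne\mathbf r$ is within $\sqrt\delta$ of its mean
$p+O(\sqrt\delta)$, except with probability $2e^{-2\delta L}$. Each sign word
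with such a proportion has probability at most
$\exp(-(H(p)-O_p(\sqrt\delta))L)$. The successful walks thus produce at least
$\exp((H(p)-O_p(\sqrt\delta))L)$ words $\operatorname{sign}y^T$. Rounding changes
at most $C\delta L$ signs, so it reduces this number by a factor of at most
$e^{H(C\delta)L}$. $\square$

\medskip
Now we pass from frames to windows.

\head{Lemma 4} {\it Let $m\ge1$ be an integer, $M=2m^3+2$ and $A>0$. Suppose that
$|x_n|\le1$, and that $|V_{P,\theta}x|\le A\sqrt{\log k}$ for all $\theta$ and
all frames of all levels $k\ge k_0$. Then every window of width
$t\ge t_0(A,m,k_0)$ satisfies
\begin{equation}\label{wb}
[w,x]\le A(\|w\|_2+C/m)\sqrt{\log\log t},
\end{equation}
where $C$ depends only on $C_*$.}

\head{Proof} Choose $N=2^k$ with $t/m^2\le N<2t/m^2$. On each interval $I$ of
level $k$ let $\bar w=\min_Iw$. Take a frame covering $[c-mt,c+mt]$. By the
Cauchy--Schwarz inequality, the part of $\bar w$ in this frame contributes at
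most $A\|w\|_2\sqrt{\log k}$. Since $S_I^*(x)\le A\sqrt{N\log k}$, the rest of
$\bar w$ contributes at most
\[
A\sqrt{\frac{\log k}N}\sum_{|n-c|>mt}w_n\le CAme^{-m}\sqrt{\log k}.
\]
For large $k$, dyadic decomposition gives $S^*_{I'}(x)\le CA\sqrt{N\log k}$ for
every subinterval $I'$ of $I$. On $I$ the superlevel sets of $w-\bar w$ are
intervals, and the oscillations of $w$ over all the $I$ add up to at most
$2\max w$. Integrating over the levels gives
$[w-\bar w,x]\le CAm^{-1}\sqrt{\log k}$. Finally $\log k\sim\log\log t$ and
$\|w\|_2\le C$. $\square$

\medskip
We can now prove Theorem 1(b). Choose $p<1/2$, $\eps$ and $m$ with
\[
H(p)-\eps>h,\qquad A(1+C/m)<\kappa,\qquad\text{where }A=\sqrt{4p(1-p)}+\eps.
\]
The sequences in $\{0,\pm1\}^{\Z}$ which obey (\ref{wb}) for all windows of width
at least $t_0$ form a closed shift-invariant set $\mathcal X$. By Lemmas 3 and 4
it contains $e^{(H(p)-\eps)L}$ zero-free words of length $L$, for arbitrarily
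large $L$. By compactness, for each $n$, every subword of length $n$ far enough
from the ends of such a word occurs in $\mathcal X\cap\{\pm1\}^{\Z}$. Cutting
the words into pieces of length $n$ shows that this subshift has entropy at
least $H(p)-\eps$.

Take an ergodic measure on it of entropy greater than $h$, restrict to
$n\ge0$, and let $\Sigma'$ be the support. Then $\Omega\Sigma'=\Sigma'$, and
almost every orbit is dense. The measure has no atoms, so $\Sigma'$ has no
isolated points and is a Cantor set. Any two distinct points have iterates at
distance at least $1/2$, which gives sensitivity. The bound on $\kappa_t$ is
(\ref{wb}). This proves Theorem 1(b).

\medskip
For the converse, let $X=(X_n)_{n\in\Z}$ be any stationary complex process with
$\E|X_0|^2<\infty$; a one-sided process is replaced by its two-sided extension.
We use its mean square distortion at vanishing rate, a notion from
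rate-distortion theory:
\[
v(X)=\lim_{\eps\downarrow0}\ \liminf_{N\to\infty}\ \inf\Big\{\frac1N
\sum_{n=0}^{N-1}\E|X_n-Y_n|^2:\ H(Y)\le\eps N\Big\}.
\]
Here $Y$ ranges over discrete random vectors coupled with $X$.

\head{Lemma 5} {\it If $\limsup_t\kappa_t(X)\le\kappa$ almost surely for one
family of windows, then $v(X)\le\kappa^2$.}

\head{Proof} The plan is to show that suppressing the peaks at width $2^k$ forces
dependence between neighbouring blocks, and that only a summable amount of
dependence is available.

Fix $\sigma>0$ and put $X'=X+\sigma W$, where the $W_n$ are standard complex
Gaussians, independent of each other and of $X$. Then
$\sqrt{v(X)}\le\sqrt{v(X')}+\sigma$. It is enough to prove
$v(X')\le\bar\kappa^2$, where $\bar\kappa=\kappa+4\sigma$. Otherwise there are
$v_2>v_1>\bar\kappa^2$ and $\eps>0$ such that, for all large $N$,
\begin{equation}\label{dist}
H(Y)\le\eps N\quad\Longrightarrow\quad\sum_{n=0}^{N-1}\E|X'_n-Y_n|^2\ge v_2N.
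\end{equation}
Constants below may depend on everything fixed so far, and $o(1)$ refers to
$k\to\infty$.

Let $t=2^k$ and $w=w^t$, with centre $c$ as in (\ref{win}). Let $u$ be the power
of two in $[\log^2k,2\log^2k)$, and put $N=t/u$ and $m=4u^2$. Take consecutive
intervals $I_1,\dots,I_m$ of length $N$ covering $[c-ut,c+ut]$, and let $\xi_j$
be the restriction of $X'$ to $I_j$.

We first bound the dependence between the $\xi_j$ from above. Let $d_n$ be the
differential entropy of $(X'_0,\dots,X'_{n-1})$ divided by $n$. This sequence is
nonincreasing. It is bounded above because the variance is finite, and below
because of the noise. The relative entropy of the joint law of the $\xi_j$ with
respect to the product $\Pi$ of their laws is $mN(d_N-d_{mN})$. When $d_N-d_{mN}$
is summed over $K\le k\le2K$, each difference $d_{2^l}-d_{2^{l+1}}$ is counted
$O(\log\log K)$ times. So this relative entropy is at most $Nk^{-1+o(1)}$ along
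an infinite sequence of $k$, to which we restrict.

The event $\Gamma=\{[w,X]\le(\kappa+\sigma)\sqrt{\log k}\}$ has probability
tending to 1. Let $\PP'=\PP(\cdot\,|\Gamma)$, and let $Q$ be the product of the
laws of the $\xi_j$ under $\PP'$. For the laws of $(\xi_1,\dots,\xi_m)$,
\begin{equation}\label{upper}
\KL(\PP'\|Q)\le\KL(\PP'\|\Pi)\le\frac{\KL(\PP\|\Pi)+\log2}{\PP(\Gamma)}
\le Nk^{-1+o(1)}.
\end{equation}
The middle inequality holds because conditioning on $1_\Gamma$ raises the mean
relative entropy by a mutual information, which is at most $\log2$.

For $\theta\in\{2\pi l/N:0\le l<N\}$, let $Z_j(\theta)$ be
$\sum_{n\in I_j}w_nX'_ne^{in\theta}$ rounded to the nearest point of
$m^{-1}(\Z+i\Z)$. Let $\theta$ be uniform on these frequencies and independent
of everything else. Parseval's identity gives $\E'|Z_j(\theta)|^2\le C/u$. We
also have
\begin{equation}\label{rare}
\PP'(E_\theta)=O(k^{-2}),\qquad\text{where }
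E_\theta=\Big\{\Big|\sum_jZ_j(\theta)\Big|>\bar\kappa\sqrt{\log k}\Big\}.
\end{equation}
Indeed, $\sum_jZ_j(\theta)$ differs from $\sum_nw_nX_ne^{in\theta}$ by three
terms. The rounding error is at most 1. The Gaussian term exceeds
$2\sigma\sqrt{\log k}$ with probability $O(k^{-2})$. The sum outside
$\bigcup I_j$ has $L^2$ norm at most $Cu^{1/2}e^{-u}=O(1/k)$, by (\ref{win}) and
Parseval's identity on successive intervals of length $N$; so it exceeds 1 with
probability $O(k^{-2})$.

We now reveal a little information about each block. Let
$\theta_1,\theta_2,\dots$ be independent copies of $\theta$. These frequencies
are held fixed in all entropies and conditional laws, and averaged over
afterwards. For $0\le s\le N/u$, let $R_j^s$ consist of the list
\[
\big(Z_j(\theta)\,1\{|Z_j(\theta)|>u^{-1/3}\}\big)_\theta
\]
over all $N$ frequencies, together with $Z_j(\theta_1),\dots,Z_j(\theta_s)$.

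A variable in $\Z+i\Z$ with second moment at most $a$ has entropy at most
$\log(C+Ca)$. If it is nonzero with probability at most $q\le1/2$, its entropy
is therefore at most $H(q)+q\log(C+Ca/q)$. Apply this to $m$ times an entry of
the list at a random frequency, with $a=Cu^3$ and $q=Cu^{-1/3}$. Under $\PP'$ the
list has entropy $O(Nu^{-1/3}\log u)$, and each further value adds $O(\log u)$
on average. So $H(R_j^s)\le\eps N/2$ with probability $1-o(1)$ over the
frequencies, uniformly in $j$ and $s$.

When this holds, apply (\ref{dist}) on $I_j$ to the vector equal to
$\E'(\xi_j|R_j^s)$ on $\Gamma$ and to zero elsewhere. The error outside $\Gamma$
is $o(N)$ by uniform integrability. Hence
\[
\sum_{n\in I_j}\E'\Var'(X'_n|R_j^s)\ge(v_2-o(1))N.
\]
Put $V=\sum_j\Var'(Z_j(\theta_{s+1})|R_j^s)$. Average over $\theta_{s+1}$ by
Parseval's identity, and then over everything else. Rounding changes the square
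root of the mean by at most $m^{-1/2}$. So the mean of $V$ is at least
\[
(v_2-o(1))\,N\sum_j\min_{I_j}w^2-o(1)=v_2-o(1).
\]
In the last step we used $\|w\|_2\to1$ and (\ref{win}). By unimodality,
replacing $w$ by its minimum on each $I_j$ causes a squared $\ell^2$ error of at
most $N(2\max w)^2=O(1/u)$.

Given $R_j^s$, each $Z_j(\theta)$ is either known or bounded by $u^{-1/3}$. Thus
$V\le m$, and $V\ge v_1$ with probability at least
$(v_2-v_1-o(1))/m=k^{-o(1)}$. Suppose that $V\ge v_1$, and write
$R^s=(R^s_1,\dots,R^s_m)$. Under $Q(\cdot\,|R^s)$ the $Z_j(\theta_{s+1})$ are
independent, with total variance $V$. Either the real or the imaginary part of
their sum has variance at least $v_1/2$. Apply (T4) to that part, in the
direction of its mean, with $\tau=\bar\kappa\sqrt{2\log k/v_1}$. This is allowed
since $u^{-1/3}\sqrt{\log k}\to0$. We obtain
\[
Q(E_{\theta_{s+1}}|R^s)\ge k^{-\bar\kappa^2/v_1-o(1)}.
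\]

The variational formula for relative entropy, with test function $-1_E$, gives
$\KL(\nu\|\nu')\ge\nu'(E)/2-\nu(E)$ for any event $E$. Apply this to each term
of the chain rule along $R^0,R^1,\dots,R^{N/u}$, and average over the
frequencies. With (\ref{rare}) we get
\[
\KL(\PP'\|Q)\ge\frac Nu\Big(k^{-\bar\kappa^2/v_1-o(1)}-O(k^{-2})\Big).
\]
Since $\bar\kappa^2<v_1$, this contradicts (\ref{upper}). $\square$

\medskip
To deduce Theorem 1(a), let $X=x(\alpha)$, and let $h$ be its entropy. A random
sign of variance $v$ has entropy
\[
\Psi(v)=\mathcal E(\sqrt v)=\log2-\sum_{j\ge1}\frac{(1-v)^j}{2j(2j-1)},
\]
which is continuous, increasing and concave on $[0,1]$. If $H(Y)\le\eps N$, then
\[
Nh\le H(Y)+\sum_{n=0}^{N-1}H(X_n|Y)
\le\eps N+N\Psi\Big(\frac1N\sum_{n=0}^{N-1}\E\Var(X_n|Y)\Big).
\]
Since $\E\Var(X_n|Y)\le\E|X_n-Y_n|^2$, Lemma 5 gives
$h\le\Psi(v(X))\le\mathcal E(\kappa)$. This completes the proof of Theorem 1.

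For a general square integrable stationary process we similarly have
\begin{equation}\label{zero}
\kappa_t(X)\to0\text{ almost surely}\quad\Longrightarrow\quad
X\text{ has zero entropy}.
\end{equation}
Indeed $v(X)=0$ by Lemma 5. Let $\pi$ be a finite partition of $\C$ whose
boundaries are null for the law of $X_0$. For every $\eps$ there are then $N$
and $Y$ with $H(Y)\le\eps N$ such that $X_n$ and $Y_n$ lie in different cells
with average probability at most $\eps$. By Fano's inequality the process
$\pi(X_n)$ has zero entropy. An increasing sequence of such partitions generates
the Borel sets, which proves (\ref{zero}).

The optimality in Theorem 2 follows. If a bound $o(\psi)$ held for all subsets,
the sequences obeying it would form a subshift with the full shift as a factor.
It would carry a measure of positive entropy, contrary to (\ref{zero}).

\medskip
We end with the corollaries for the derivative map $D$ on entire functions, with
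the topology of locally uniform convergence. Put
\[
M_f(r)=\max_{|z|=r}|f(z)|,\qquad
g(r)=\frac{e^r\sqrt{\log\log r}}{(4\pi r)^{1/4}}.
\]
With $r=t^2$, the Poisson weights $w^t_n=(4\pi r)^{1/4}e^{-r}r^n/n!$ form a family
of windows. They are unimodal, and $\sum r^{2n}/n!^2\sim e^{2r}/\sqrt{4\pi r}$.
The bound (\ref{win}), with $c=r$, follows from Stirling's bound
$e^{-a}a^n/n!\le Ca^{-1/2}$ at $a=re^{\pm1/t}$. For $f=\sum x_nz^n/n!$, the map
$D$ shifts $x$, and
\[
[w^t,x]=(4\pi r)^{1/4}e^{-r}M_f(r),\qquad\log\log t\sim\log\log r.
\]

Let $\Xi$ be the set of diluted exponentials of \cite{Az},
\[
h_\alpha(z)=e^z-\sum_{k\in\alpha}\frac{z^{k-1}}{(k-1)!},\qquad\alpha\in\Sigma.
\]
We have $Dh_\alpha=h_{\Omega\alpha}$ and
$e^z-2h_\alpha(z)=\sum x_n(\alpha)z^n/n!$. Theorem 1 therefore says exactly how
closely a chaotic family in $\Xi$ can follow $e^z/2$.

\head{Corollary 1} {\it Let $0<\kappa\le1$. The supremum of the topological
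entropies of the compact $D$-invariant subsets of $\Xi$ all of whose members $h$
satisfy
\[
\limsup_{r\to\infty}\frac{\max_{|z|=r}|2h(z)-e^z|}{g(r)}\le\kappa
\]
equals $\mathcal E(\kappa)$. It is approached by transitive Cantor sets on which
the bound holds uniformly.}
\medskip

An entire function is {\em frequently hypercyclic} if its derivatives visit every
nonempty open set at a set of times of positive lower density. Drasin and Saksman
\cite{DS}, following \cite{BBG}, showed that $e^rr^{-1/4}$ is the optimal growth
of a single such function. Nikula \cite{Ni} used independent Taylor coefficients,
which give an invariant measure of full support and positive entropy, and
obtained the growth $e^rr^{-1/4}\sqrt{\log r}$; see also \cite{AG}. The true
threshold for positive entropy lies strictly between these two rates.

\head{Corollary 2} {\it (a) Let $\mu$ be a $D$-invariant probability measure on
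the entire functions with $\int|f(0)|^2d\mu<\infty$. If $M_f(r)=o(g(r))$ almost
everywhere, then $\mu$ has zero entropy. A compact $D$-invariant set of functions
of growth $o(g(r))$ has zero topological entropy.

(b) There is a compact $D$-invariant set, on which $M_f(r)=O(g(r))$ uniformly,
that has the whole system $(\Sigma,\Omega)$ as a topological factor.

(c) There is an ergodic $D$-invariant probability measure of full support and
positive entropy, with $\int|f(0)|^2d\mu<\infty$, for which almost every $f$ is
frequently hypercyclic and satisfies $M_f(r)=O(g(r))$.}

\head{Proof} Part (a) is (\ref{zero}) together with the variational principle.

Let $\mathcal Y$ be the subshift of all $x\in\{0,\pm1\}^{\Z}$ obeying the bound
of Theorem 2. If $w\ge0$ is unimodal and $w_n\le ae^{-|n-c|/s}$, then
$\{w>ae^{-y}\}$ is an interval of at most $1+2sy$ integers. Hence
\begin{equation}\label{layer}
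[w,x]\le C_0\int_0^\infty ae^{-y}\psi(1+2sy)\,dy\le Ca\,\psi(1+s)
\qquad(x\in\mathcal Y).
\end{equation}
The functions $\sum_{n\ge0}x_nz^n/n!$ with $x\in\mathcal Y$ therefore give (b).
The factor map is $f\mapsto\{n\in{\bf N}:f^{(n-1)}(0)\ne0\}$.

For (c), list the finite words with complex rational entries as $u_1,u_2,\dots$,
each infinitely often. Take integers $l_j\ge j+\max_{j'\le j}\|u_{j'}\|_\infty$.
Let $q_j$ be the word $(u_j,0^{l_j},-u_j,0^{l_j})$, where $0^l$ is a run of $l$
zeros. Let $|q_j|$ be its length and $a_j=|q_j|+\|q_j\|_1$. Choose integers
$1=p_0,p_1,p_2,\dots$, each dividing the next, with
$p_j^{1/10}\ge10^j(a_j+p_{j-1})$. Let $\omega$ be uniform in the odometer
$\varprojlim\Z/p_j\Z$.

A {\em slot of type $j$} is an interval of length $|q_j|$ starting at an integer
congruent to $\omega$ modulo $p_j$. Keep a slot if it meets no slot of higher
type, and let $A_j$ be the set of starting points of the kept slots of type $j$.
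Form $A_0$ by tossing a fair coin at each integer outside all slots. The process
$(\omega,A_0,A_1,\dots)$ is ergodic, being a factor of the product of an odometer
and a Bernoulli shift.

By Theorem 2 we can sign $A_0$ so as to get an element of $\mathcal Y$. We can do
the same for each $A_j$, read along its residue class modulo $p_j$. These
conditions are closed and shift-invariant. An ergodic measure lifts to an ergodic
measure through any factor map of compact systems, so we may choose the signs to
make the whole process stationary and ergodic. Let $X$ equal the chosen signs on
$A_0$, the word $q_j$ times its chosen sign on each kept slot of type $j$, and
zero elsewhere.

The variance of $X_0$ is finite, since $\sum a_j^2/p_j<\infty$. The slots have
density less than one, so $A_0$ has positive entropy. It is determined by $X$ and
$\omega$, and the odometer has zero entropy. Hence $X$ has positive entropy.

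By the Borel--Cantelli lemma, almost surely the slots of type $j$ avoid
$[-\sqrt{p_j},\sqrt{p_j}]$ for all large $j$. So $X_n=O(|n|+1)$, and
$f=\sum_{n\ge0}X_nz^n/n!$ is entire. Apply (\ref{layer}) along the residue class
of each letter of $q_j$. This shows that type $j$ contributes to $[w^t,X]$ at most
\[
Ca_jt^{-1/2}\psi(1+t/p_j)\le Ca_j(t^{-1/2}+p_j^{-1/2})\sqrt{\log\log t}.
\]
When $p_j\le t^5$, this is at most $C10^{-j}\sqrt{\log\log t}$. For large $t$ the
remaining types together contribute at most $\sum_{n>t^{5/2}}nw^t_n=o(1)$. The
set $A_0$ contributes $O(\sqrt{\log\log t})$. Thus $M_f(r)=O(g(r))$.

Finally, condition on $\omega\equiv0$ modulo $p_j$. For $j'>j$, a slot of type
$j'$ meets $[-\sqrt{p_{j'}},\sqrt{p_{j'}}]$ with probability at most
$3p_{j'}^{-1/2}$, and these numbers sum to less than one. If none of these events
occurs, the slot of type $j$ at 0 is kept. Then $X$, or its shift by $|q_j|/2$,
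begins with $(u_j,0^{l_j})$, and its entry at each later place $n$ has modulus at
most $n$. By stationarity, $X$ itself does so with positive probability. Since
$l_j\to\infty$, the support of the law of $f$ contains every polynomial with
complex rational coefficients, so it is the whole space. The ergodic theorem,
applied to a countable base of open sets, gives frequent hypercyclicity.
$\square$

\end{document}
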